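\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\rt}{RT}
\newcommand{\eps}{\varepsilon}
\newcommand{\case}[1]{\medskip\noindent{\bf Case #1} }
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{definition*}{Definition}
\numberwithin{equation}{section}

\title[Two-colour Ramsey-Tur\'an densities]{Two-colour Ramsey-Tur\'an densities without regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\rt(n,K_3,K_s,\delta n)$ be the largest size of an $n$-vertex graph that has independence number at most $\delta n$ and an edge-colouring with no blue $K_3$ and no red $K_s$. Kim, Kim and Liu found its asymptotic value for $s\in\{3,4,5\}$ and all small $\delta$, which settled a conjecture of Erd\H os and S\'os. We give a short proof of all three cases. The upper bounds are proved from scratch: degree counting and one greedy lemma about neighbourhoods replace the regularity lemma, the weighted reduced graph and the earlier stability theorems.
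\end{abstract}

\maketitle

\section{Introduction and results}

The extremal graphs in Tur\'an's theorem consist of a few large independent sets. Ramsey-Tur\'an theory asks how many edges are lost when such sets are forbidden as well. For a single forbidden clique and independence number $o(n)$, the answer was found by Erd\H os and S\'os~\cite{ES70} for odd cliques, by Szemer\'edi~\cite{Sz} and Bollob\'as and Erd\H os~\cite{BE} for $K_4$, and by Erd\H os, Hajnal, S\'os and Szemer\'edi~\cite{EHSSz} for all even cliques. Following work of Fox, Loh and Zhao~\cite{FLZ}, L\"uders and Reiher~\cite{LR} obtained the exact density when the independence number is at most $\delta n$ for a small constant $\delta$. The survey~\cite{SS} gives further background.

\subsection{The two-colour problem}
\begin{definition*}
A graph is \emph{$(K_3,K_s)$-free} if its edges can be coloured blue and red with no blue $K_3$ and no red $K_s$. Let $\rt(n,K_3,K_s,a)$ be the largest size of such a graph $G$ with $n$ vertices and $\alpha(G)\le a$, and put
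\[
\varrho(K_3,K_s,\delta):=\lim_{n\to\infty}\frac{\rt(n,K_3,K_s,\delta n)}{n^2}.
\]
\end{definition*}

For $s=3,4,5$, the limits as $\delta\to0$ are $\frac14$, $\frac13$ and $\frac25$; see Erd\H os, Hajnal, Simonovits, S\'os and Szemer\'edi~\cite{EHSSSz}. Erd\H os and S\'os~\cite{ES79} showed that $\varrho(K_3,K_3,\delta)=\frac14+\Theta(\delta)$ and conjectured that the dependence on small $\delta$ is exactly linear. Kim, Kim and Liu proved this as part of the following theorem, which is the one we reprove.

\begin{theorem}[{\cite[Theorem 1.1]{KKL}}]\label{thm-main}
If $\delta>0$ is small enough, then
\begin{itemize}
\item $\varrho(K_3,K_3,\delta)=\frac14+\frac\delta2$;
\item $\varrho(K_3,K_4,\delta)=\frac13+\frac\delta2+\frac{3\delta^2}2$;
\item $\varrho(K_3,K_5,\delta)=\frac25+\frac\delta2$.
\end{itemize}
\end{theorem}

\subsection{Coloured stability}
Call a vertex set \emph{triangle-free} if it spans no triangle, whatever the colours. Throughout, we put $r=2,3,5$ for $s=3,4,5$ respectively. The upper bounds follow in a few lines from the next statement.

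\begin{theorem}\label{thm-stab}
There is $\eta>0$ with the following property. Let $s\in\{3,4,5\}$, and let $G$ be an $n$-vertex graph with $\alpha(G)\le\eta n$ and $\delta(G)\ge(1-1/r-\eta)n$, coloured with no blue $K_3$ and no red $K_s$. Then $V(G)$ has a partition $V_1\cup\dots\cup V_r$ such that
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{S3} if $s=3$, all edges inside the parts have the same colour;
\item\label{S4} if $s=4$, there are disjoint independent sets $A_2,A_3\subseteq V_1$ for which $V_1\setminus A_2$, $V_1\setminus A_3$, $V_2$ and $V_3$ are triangle-free;
\item\label{S5} if $s=5$, every part is triangle-free.
\end{enumerate}
\end{theorem}

The proof in~\cite{KKL} also ends with partitions of this kind; what is new here is the way to reach them. For $s=3$, that proof uses a two-case optimisation and F\"uredi's stability theorem~\cite{Fu}. For $s=4$ it uses a stability theorem from~\cite{EHSSSz}, partition and embedding results of Balogh, Liu and Sharifzadeh~\cite{BLS}, the multicolour regularity lemma and F\"uredi's theorem, followed by a case analysis of a weighted coloured reduced graph. The case $s=5$ is sketched along the same lines in an appendix to the arXiv version. The later work of Hu and Lin~\cite{HL} on $s=6$ follows the same scheme.

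We work in $G$ itself. A red neighbourhood contains no red $K_{s-1}$, so the case $s-1$ deals with any vertex of small blue degree. If there is no such vertex, then every linear-sized set contains a red edge. Lemma~\ref{lem-cover} lets us choose this edge so that the blue neighbourhoods of its ends together span almost no blue edges. Adding the degrees of the two ends then gives a contradiction for $s=4$, and forces the pentagon structure for $s=5$.

Several ingredients are not ours. The lower bound constructions, Fact~\ref{fact-basic}\ref{F1} and the count of edges in $V_1$ are taken from~\cite{KKL}. The reduction to large minimum degree is standard~\cite{KKL,LR}. Fact~\ref{fact-basic}\ref{F4} is an easy special case of the Andr\'asfai-Erd\H os-S\'os theorem~\cite{AES}. Claim~\ref{cl-b} is the usual degree count for odd cliques~\cite{ES70,LR}, and the step in Claim~\ref{cl-pair} that exploits a density above $1/2$ goes back to Szemer\'edi~\cite{Sz}. Lemma~\ref{lem-cover} intersects neighbourhoods, as in dependent random choice~\cite{FS} and in work on chromatic thresholds~\cite{LT}. With one colour, proofs without regularity are known for $\rt(n,K_4,o(n))$~\cite{FLZ} and for odd cliques~\cite{LR}.

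\medskip
\noindent\textbf{Organisation of the paper.} Section~\ref{sec-prelim} sets up the tools and Section~\ref{sec-lower} recalls the constructions. Section~\ref{sec-upper} derives the upper bounds from Theorem~\ref{thm-stab}, whose three cases are proved in order in Sections~\ref{sec-3}, \ref{sec-4} and~\ref{sec-5}. Section~\ref{sec-remarks} contains some remarks.

\section{Preliminaries}\label{sec-prelim}

For a coloured graph $G$ on vertex set $V$, let $B$ and $R$ be the spanning subgraphs formed by the blue and the red edges. The neighbourhoods of $v$ in $G$, $B$ and $R$ are $N(v)$, $B(v)$ and $R(v)$. We often use that a set with no red edge is triangle-free, and that a triangle-free set $X$ satisfies $\Delta(G[X])\le\alpha(G)$.

The only result we quote is the following, and it is needed only for the lower bounds.

\begin{theorem}[Brandt~\cite{Br}; see also {\cite[Section 2]{LR}}]\label{thm-brandt}
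The ratios $d/N$ for which some $N$-vertex triangle-free graph is $d$-regular and has independence number $d$ are dense in $(0,1/3)$.
\end{theorem}

The next lemma takes the place of the regularity lemma.

\begin{lemma}\label{lem-cover}
Let $0<\eps<1$, and let $H$ be an $n$-vertex graph in which adjacent vertices have at most $\eps^2n$ common neighbours. For every non-empty $D\subseteq V(H)$ there are $D'\subseteq D$ and $Z\subseteq V(H)$ with
\[
|D'|\ge\tfrac12\eps^{1/\eps}|D|,\qquad \Delta(H[Z])\le\eps n,\qquad |N_H(y)\setminus Z|\le3\eps n\ \text{ for all }y\in D'.
\]
\end{lemma}

\begin{proof}
Choose vertices $z_1,\dots,z_k$, with $k\ge0$ as large as possible, such that
\[
E:=D\cap\bigcap_{i\le k}N_H(z_i)\quad\text{and}\quad F:=\bigcup_{i\le k}N_H(z_i)
\]
satisfy $|E|\ge\eps^k|D|$ and $|F|\ge k\eps n$. Clearly $k\le1/\eps$. Let $Z$ consist of the vertices outside $F$ with at least $\eps|E|$ neighbours in $E$. By the maximality of $k$, each $z\in Z$ has fewer than $\eps n$ neighbours outside $F$, so $\Delta(H[Z])\le\eps n$.

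Each $y\in E$ is adjacent to every $z_i$, so it has at most $k\eps^2n\le\eps n$ neighbours in $F$. Each vertex outside $F\cup Z$ has fewer than $\eps|E|$ neighbours in $E$, so at least half of the vertices of $E$ have at most $2\eps n$ neighbours outside $F\cup Z$. Let these vertices form $D'$.
\end{proof}

\subsection{The asymptotic setting}\label{sec-setting}
Suppose that Theorem~\ref{thm-stab} fails for some $s$. Letting $\eta\to0$, we get a sequence of coloured counterexamples $G$ with $\alpha:=\alpha(G)=o(n)$, and hence $n\to\infty$, such that
\begin{equation}\label{eq-deg}
|V\setminus N(v)|\le m+o(n)\quad\text{for all }v\in V,\qquad\text{where }m:=n/r.
\end{equation}
We reach a contradiction by finding the required partition in infinitely many of them. This is the setting for the rest of this section and for Sections~\ref{sec-3}--\ref{sec-5}.

Write $x\lesssim y$ for $x\le y+o(n)$, and $x\approx y$ for $|x-y|=o(n)$. A set is \emph{small} if its size is $o(n)$ and \emph{large} if its size is $\Omega(n)$. We pass to subsequences freely, so any given set may be assumed to be one or the other. An estimate proved for an arbitrary vertex holds uniformly, since it applies to the worst vertex of each graph.

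\emph{Almost all} of a set means all but a small subset. A vertex $v$ is \emph{full}, \emph{blue} or \emph{red to} $X$ if $N(v)$, $B(v)$ or $R(v)$, respectively, contains almost all of $X$. Disjoint sets $X,Y$ are \emph{joined}, \emph{blue-joined} or \emph{red-joined} if all but $o(n^2)$ pairs in $X\times Y$ are edges, blue edges or red edges, respectively. By Markov's inequality, this says that almost every vertex of $X$ is full, blue or red to $Y$. Finally, $X$ is \emph{tight} if $|X|\approx m$ and $X$ spans $o(n^2)$ edges.

\begin{fact}\label{fact-basic}
The following hold.
\begin{enumerate}[label={\rm(F\arabic*)}]
\item\label{F1} If $X$ spans no red edge, then $|B(v)\cap X|\le\alpha$ for every $v$. Hence $\sum_{x\in X}|B(x)|\le\alpha n$.
\item\label{F2} If $X$ spans $o(n^2)$ edges, then $|X|\lesssim m$. A tight set is joined to its complement. If $|X|\approx m$ and $N(v)\cap X$ is small, then $v$ is full to $V\setminus X$.
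\item\label{F3} If $X,Y$ are blue-joined, then for every $v$ one of $B(v)\cap X$ and $B(v)\cap Y$ is small.
\item\label{F4} Let $s\in\{3,4\}$, so that $r=s-1$. If $\Delta(B)=o(n)$ and there are pairwise red-joined sets $X_1,\dots,X_r$ of size $\approx m$, then $R$ is $r$-partite.
\end{enumerate}
\end{fact}

\begin{proof}
In \ref{F1}, the set $B(v)\cap X$ spans no edge of either colour. For \ref{F2}, sum~\eqref{eq-deg} over $v\in X$ to get the first two statements; the third is immediate from~\eqref{eq-deg}. If \ref{F3} failed, then $v$ would lie in a blue triangle.

For \ref{F4}, note that large subsets of distinct sets $X_i$ always have a red clique as a transversal. There is no red $K_{r+1}$, so for each $v$ some $R(v)\cap X_i$ is small. Put $v$ in $V_i$ for an $i$ that minimises $|R(v)\cap X_i|$. By \ref{F2}, $v$ is red to every other $X_j$. So any two vertices of $V_i$ have a red $K_{r-1}$ in their common red neighbourhood, and cannot form a red edge.
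\end{proof}

\begin{lemma}\label{lem-good}
Let $s\in\{4,5\}$ and suppose that $\delta(B)=\Omega(n)$.
\begin{enumerate}[label={\rm(G\arabic*)}]
\item\label{G1} Every large set contains a red edge. Hence every red $K_{s-2}$ has a small common red neighbourhood.
\item\label{G2} There is $\eps=o(1)$ such that every large set contains a \emph{good} edge. This means a red edge $yy'$ for which
\begin{itemize}
\item almost all of $B(y)\cup B(y')$ lies in a set $Z$ with $\Delta(B[Z])\le\eps n$; and
\item if $s=4$, almost all of $R(y)\cup R(y')$ lies in a set $Z'$ with $\Delta(R[Z'])\le\eps n$.
\end{itemize}
\end{enumerate}
\end{lemma}

\begin{proof}
By \ref{F1} we have $\alpha(R)\le\alpha n/\delta(B)=o(n)$, which gives \ref{G1}. Let $\eps\to0$ so slowly that $\alpha(R)=o(\eps^{2/\eps}n)$. Given a large set $D$, apply Lemma~\ref{lem-cover} to $B$ and $D$. If $s=4$, apply it again to $R$ and the resulting set $D'$; this is allowed because the ends of a red edge have at most $\alpha(R)\le\eps^2n$ common red neighbours. The final subset has at least $\frac14\eps^{2/\eps}|D|>\alpha(R)$ vertices, so it contains a red edge, and this edge is good.
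\end{proof}

When Lemma~\ref{lem-good} applies, let $b$ be the largest size of a set $Z$ with $\Delta(B[Z])\le\eps n$. Blue neighbourhoods are such sets, so $b\ge\Delta(B)$. A common neighbour of $y$ and $y'$ lies in $R(y)\cap R(y')$ or in $B(y)\cup B(y')$. Thus every good edge $yy'$ satisfies
\begin{equation}\label{eq-key}
2(n-m)\lesssim|N(y)|+|N(y')|\lesssim|N(y)\cup N(y')|+|R(y)\cap R(y')|+b.
\end{equation}

\section{Lower bound constructions for $\varrho(K_3,K_s,\delta)$}\label{sec-lower}

We recall the constructions of~\cite{KKL}. Fix $\delta<1/15$. If $c>3\delta$ is fixed and $N=(c+o(1))n$, then there is an $N$-vertex triangle-free graph with independence number at most $\delta n$ and all degrees $\delta n-o(n)$. To obtain it, blow up a graph from Theorem~\ref{thm-brandt} whose ratio is just below $\delta/c$, delete the surplus vertices, and let the ratio tend to $\delta/c$ slowly. Call this a \emph{Brandt graph}.

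Each construction has $r$ parts $X_1,\dots,X_r$ of size $n/r+o(n)$, with all edges between distinct parts present. Every independent set therefore lies in one part.

\subsection{The cases $s=3$ and $s=5$}
Put a Brandt graph in each part. This gives independence number at most $\delta n$ and $(\frac{r-1}{2r}+\frac\delta2-o(1))n^2$ edges. For $s=3$, colour the edges inside the parts blue and the rest red. For $s=5$, colour the edges between $X_i$ and $X_{i+2}$ blue, with indices modulo $5$, and the rest red. The blue graph is then a blow-up of $C_5$, and a red clique meets at most two parts, in at most two vertices each.

\subsection{The case $s=4$}
Take a Brandt graph $F$ on $\lfloor(\frac13-\delta)n\rfloor$ vertices, and let $A_2$ be the neighbourhood of one of its vertices. Add a new twin of each vertex of $A_2$, and let $A_3$ be the set of these twins. Colour the resulting triangle-free graph blue, and add all pairs between $A_2$ and $A_3$ as red edges. This is the graph on $X_1$. It has
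\[
\left(\tfrac\delta2\left(\tfrac13-\delta\right)+2\delta^2-o(1)\right)n^2=\left(\tfrac\delta6+\tfrac{3\delta^2}2-o(1)\right)n^2
\]
edges. An independent set in it misses $A_2$ or $A_3$, so it lies in a copy of $F$.

Split the remaining vertices evenly into $X_2$ and $X_3$, and put a red Brandt graph in each. Colour the pairs $(X_2,X_3)$, $(A_2,X_2)$ and $(A_3,X_3)$ blue, and all other crossing edges red. The graph has $(\frac13+\frac\delta2+\frac{3\delta^2}2-o(1))n^2$ edges and independence number at most $\delta n$. There is no blue triangle, because $A_2$ and $A_3$ are disjoint and independent. A red $K_4$ would consist of an edge between $A_2$ and $A_3$ and an edge in some $X_i$ with $i\in\{2,3\}$, but the pair $(A_i,X_i)$ is blue.

\section{Upper bounds for $\varrho(K_3,K_s,\delta)$}\label{sec-upper}

\begin{proof}[Proof of Theorem~\ref{thm-main}, assuming Theorem~\ref{thm-stab}]
Let $\delta\le\eta^2$, and let $G$ be an $n$-vertex $(K_3,K_s)$-free graph with $\alpha(G)\le a:=\delta n$. Choose an induced subgraph $G'$, say on $k$ vertices, that maximises $f(G'):=e(G')-\frac{r-1}{2r}k^2$. As $f(G)\le f(G')$, it suffices to show that $f(G')\le an/2$ for $s\in\{3,5\}$, and that $f(G')\le an/2+3a^2/2$ for $s=4$.

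If $k<a/\eta$, then $f(G')\le k^2/2\le an/2$. Otherwise $\eta k\ge a\ge\alpha(G')\ge1$. Deleting a vertex does not increase $f$, so
\[
\delta(G')\ge\tfrac{r-1}{2r}(2k-1)\ge(1-1/r-\eta)k.
\]
Hence Theorem~\ref{thm-stab} applies to $G'$. At most $\frac{r-1}{2r}k^2$ edges cross its partition, and a triangle-free part $V_i$ spans at most $a|V_i|/2$ edges. This settles $s\in\{3,5\}$. For $s=4$, a vertex of $A_2$ has at most $a$ neighbours in the triangle-free set $V_1\setminus A_3$, and at most $a$ in $A_3$. So $V_1$ spans at most
\[
\tfrac a2(|V_1|-|A_2|)+2a|A_2|\le\tfrac a2|V_1|+\tfrac32a^2
\]
edges. These bounds match the constructions of Section~\ref{sec-lower}.
\end{proof}

\section{Stability for $(K_3,K_3)$}\label{sec-3}

\begin{proof}[Proof of Theorem~\ref{thm-stab}\ref{S3}]
Here $n=2m$. Let $X_1$ be a largest monochromatic neighbourhood; by symmetry, say $X_1=R(x)$. It is large and spans no red edge, so by \ref{F1} some $y\in X_1$ has $B(y)$ small. Put $X_2:=R(y)$. Then $|X_1|\ge|X_2|\gtrsim m$.

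The sets $X_1$ and $X_2$ are disjoint and span no red edge. They are therefore tight and cover almost all of $V$, and \ref{F1} gives $\Delta(B)=o(n)$. By \ref{F2} they are red-joined, and by \ref{F4} the graph $R$ is bipartite.
\end{proof}

\section{Stability for $(K_3,K_4)$}\label{sec-4}

In this section we prove Theorem~\ref{thm-stab}\ref{S4}. Here $n=3m$.

\begin{claim}\label{cl-small}
Some vertex has a small blue neighbourhood.
\end{claim}

\begin{proof}
Otherwise Lemma~\ref{lem-good} applies. By \ref{G1} and~\eqref{eq-key}, every good edge $yy'$ satisfies
\begin{equation}\label{eq-key4}
4m\lesssim|N(y)\cup N(y')|+b.
\end{equation}
Let $Z_0$ be a set of size $b$ with $\Delta(B[Z_0])\le\eps n$. It is large, so it contains a good edge $yy'$. Take $Z'$ as in \ref{G2} and put $D:=Z_0\cap Z'$. Both $y$ and $y'$ have $o(n)$ neighbours of either colour in $Z_0\setminus D$. Thus $|N(y)\cup N(y')|\lesssim3m-b+|D|$, and~\eqref{eq-key4} gives $|D|\gtrsim m$. Since $\Delta(G[D])\le2\eps n$, the set $D$ is tight.

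Now take a good edge $uu'$ in $D$. Then $|N(u)\cup N(u')|\lesssim2m$, so~\eqref{eq-key4} gives $b\gtrsim2m$, and $Z_0\setminus D$ is large. By \ref{F2}, both $u$ and $u'$ are full to $Z_0\setminus D$. They lie in $Z_0$, so they are in fact red to it. This contradicts \ref{G1}.
\end{proof}

Fix a vertex $y$ with $B(y)$ small. Then $|R(y)|\gtrsim2m$, so $G[R(y)]$ has minimum degree at least $(\frac12-o(1))|R(y)|$. It has no monochromatic triangle. By Theorem~\ref{thm-stab}\ref{S3}, $R(y)$ splits into sets $X_2,X_3$ whose inner edges all have the same colour. Both are triangle-free, so by \ref{F2} both are tight. Put $X_1:=V\setminus R(y)$. Then $|X_1|\approx m$, and the three sets are pairwise joined.

\case{1:} \emph{$X_2$ and $X_3$ span no red edge.}
By \ref{F1}, only $o(n^2)$ blue edges meet $X_2\cup X_3$, so the three sets are pairwise red-joined. Choose a red edge between $X_2$ and $X_3$ whose ends are both red to $X_1$. Their common red neighbourhood contains almost all of $X_1$ and spans no red edge. Now \ref{F1} gives $\Delta(B)=o(n)$, so $R$ is $3$-partite by \ref{F4}. This proves \ref{S4} with $A_2=A_3=\emptyset$.

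\case{2:} \emph{$X_2$ and $X_3$ span no blue edge.}
As there is no red $K_4$,
\begin{equation}\label{eq-a}
\text{the ends of a red edge have at most $\alpha$ common red neighbours in each of $X_2$, $X_3$.}
\end{equation}
Applied to the edges $yu$ with $u\in X_2$, this shows that $X_2$ and $X_3$ are blue-joined. So by \ref{F3},
\begin{equation}\label{eq-b}
\text{a vertex that is full to $X_2\cup X_3$ is red to $X_2$ or to $X_3$.}
\end{equation}

\begin{claim}\label{cl-type}
If $N(v)\cap X_1$ is large, then $v$ is red to $X_1$ and blue to $X_2$ or to $X_3$.
\end{claim}

\begin{proof}
For $i\in\{2,3\}$, let $Y_i$ be the set of vertices with more than $\frac23|X_i|$ red neighbours in $X_i$. By~\eqref{eq-a}, neither set spans a red edge. By~\eqref{eq-b}, together they contain almost all of $X_1$. So by \ref{F1}, every vertex has a small blue neighbourhood in $X_1$. In particular, $X_1$ is red-joined to $X_2\cup X_3$.

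It follows that $R(v)\cap X_1$ is large, and that it contains a vertex $u$ which is red to $X_2\cup X_3$. By~\eqref{eq-a} for the edge $uv$, the set $R(v)\cap(X_2\cup X_3)$ is small. By \ref{F3}, one of $N(v)\cap X_2$ and $N(v)\cap X_3$ is then small. By \ref{F2}, $v$ is full to the remaining two sets, necessarily in the stated colours.
\end{proof}

For $i\in\{2,3\}$, let $V_i$ be the set of vertices $v$ with
\[
|R(v)\cap X_1|>\tfrac23|X_1|\quad\text{and}\quad|B(v)\cap X_{5-i}|>\tfrac12|X_{5-i}|.
\]
These sets are disjoint by \ref{F3}. Any two vertices of $V_i$ have a common blue neighbour, and any three have a common red neighbour. So $V_i$ spans no blue edge and no red triangle, and is triangle-free.

Let $V_1:=V\setminus(V_2\cup V_3)$. By Claim~\ref{cl-type} and \ref{F2}, every vertex of $V_1$ is full to $X_2\cup X_3$. For $i\in\{2,3\}$ put
\[
A_i:=\{v\in V_1:|B(v)\cap X_i|>\tfrac12|X_i|\}.
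\]
As before, these sets are disjoint and span no blue edge.

Let $uv$ be a red edge in $V_1$. By~\eqref{eq-b} and symmetry, we may assume that $u$ is red to $X_2$. By~\eqref{eq-a}, $v$ is blue to $X_2$. Then $v$ is red to $X_3$ by~\eqref{eq-b}, and $u$ is blue to $X_3$ by~\eqref{eq-a}. So every red edge in $V_1$ joins $A_2$ to $A_3$. Hence each $A_i$ is independent, and each $V_1\setminus A_i$ spans no red edge. This proves \ref{S4}.\qed

\section{Stability for $(K_3,K_5)$}\label{sec-5}

In this section we prove Theorem~\ref{thm-stab}\ref{S5}. Here $n=5m$.

If $|R(v)|\ge3m$, then Theorem~\ref{thm-stab}\ref{S4} applies to $G[R(v)]$. It covers $R(v)$ by three triangle-free sets and an independent set, so $|R(v)|\lesssim3m$ by \ref{F2}. Hence $\delta(B)\gtrsim m$, and Lemma~\ref{lem-good} applies. In particular, every red triangle has a small common red neighbourhood. This gives a red version of \ref{F3}:
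\begin{equation}\label{eq-red}
\text{if $X,Y$ are red-joined, then for every $v$ one of $R(v)\cap X$ and $R(v)\cap Y$ is small.}
\end{equation}
Indeed, if both were large, then $R(v)\cap X$ would contain a red edge whose ends are both red to $Y$. With $v$, this edge would form a red triangle with a large common red neighbourhood.

\begin{claim}\label{cl-b}
We have $b\lesssim2m$. Consequently $|R(v)|\gtrsim2m$ for every $v$.
\end{claim}

\begin{proof}
Let $Z$ be a set of size $b$ with $\Delta(B[Z])\le\eps n$, and suppose that $b-2m=\Omega(n)$. Each vertex of $Z$ has $\gtrsim b-m$ red neighbours in $Z$. So the ends of a red edge in $Z$ have a large common red neighbourhood in $Z$, and \ref{G1} gives a red $K_4$ in $Z$. By \ref{G1} again, almost every vertex sends at most two red edges to this $K_4$. Hence $4(b-m)\lesssim2b$, a contradiction. The second statement follows from $\Delta(B)\le b$.
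\end{proof}

Let $D$ be a largest triangle-free set, and put $\sigma:=|D|$. By \ref{F2}, $\sigma\lesssim m$. Consider a good edge $yy'$, and put $C:=R(y)\cap R(y')$. By~\eqref{eq-key} and Claim~\ref{cl-b},
\begin{equation}\label{eq-C}
|C|\gtrsim6m-|N(y)\cup N(y')|\ge m.
\end{equation}
The set $C$ spans no red triangle. So for every $v$, the set $B(v)\cap C$ is triangle-free, and
\begin{equation}\label{eq-sigma}
|B(v)\cap C|\le\sigma.
\end{equation}
Summing over $v$ gives $\sigma n\ge|C|\,\delta(B)$, so $D$ is large. From now on we take the good edge $yy'$ inside $D$.

\begin{claim}\label{cl-pair}
We have $\sigma\approx m$ and $|C|\approx2m$, and $C$ contains two blue-joined tight sets $X_2$, $X_5$.
\end{claim}

\begin{proof}
Each of $y,y'$ has at most $\alpha$ neighbours in $D$, so~\eqref{eq-C} gives $|C|\gtrsim m+\sigma$. Each $c\in C$ has $o(n)$ red neighbours in $C$, because $cyy'$ is a red triangle, and at most $\sigma$ blue ones. So it has $\gtrsim|C|-\sigma\gtrsim m$ non-neighbours in $C$. By~\eqref{eq-deg}, it follows that $|C|\approx m+\sigma$ and that $C$ is joined to its complement.

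Suppose that $m-\sigma=\Omega(n)$. Then $Y:=R(y)\setminus C$ is large by Claim~\ref{cl-b}. By~\eqref{eq-sigma} for $v\in Y$, the density of red edges between $C$ and $Y$ is at least
\[
\frac m{m+\sigma}-o(1)\ge\frac12+2\gamma
\]
for some constant $\gamma>0$. So at least $\gamma|C|$ vertices of $C$ have at least $(\frac12+\gamma)|Y|$ red neighbours in $Y$. Two of them form a red edge. With $y$, this edge forms a red triangle that has at least $2\gamma|Y|$ common red neighbours, contrary to \ref{G1}.

Thus $\sigma\approx m$ and $|C|\approx2m$, and every vertex of $C$ has $\gtrsim m$ blue neighbours in $C$. Take a blue edge $cc'$ in $C$, and put $X_2:=B(c)\cap C$ and $X_5:=B(c')\cap C$. These sets are disjoint and triangle-free, so by \ref{F2} they are tight and joined. They are blue-joined because $C$ spans $o(n^2)$ red edges.
\end{proof}

\begin{claim}\label{cl-pentagon}
There are disjoint tight sets $X_1,\dots,X_5$ such that, with indices modulo $5$, each pair $X_i,X_{i+1}$ is red-joined and each pair $X_i,X_{i+2}$ is blue-joined.
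\end{claim}

\begin{proof}
Keep $X_2$ and $X_5$. Since $|D\cap C|\le\alpha$, the set $X_1:=D\setminus C$ is tight, and $W:=V\setminus(C\cup D)$ has size $\approx2m$. By \ref{F2}, both $y$ and $y'$ are full to $W$. As $W$ avoids $C$, almost all of $W$ lies in $B(y)\cup B(y')$. The edge $yy'$ is good, so $W$ spans $o(n^2)$ blue edges.

By \ref{F3}, we can split $W$ into sets $X_3$ and $X_4$ so that $B(v)\cap X_2$ is small for $v\in X_3$, and $B(v)\cap X_5$ is small for $v\in X_4$. Since $X_2$ and $X_5$ are tight, the pairs $X_2,X_3$ and $X_4,X_5$ are red-joined. Almost every vertex of $X_3$ is red to $X_2$, so by~\eqref{eq-red} it has a small red neighbourhood in $X_3$. Hence $X_3$ spans $o(n^2)$ edges, and likewise so does $X_4$. By \ref{F2}, both are tight, and the five sets are pairwise joined.

The pair $X_3,X_4$ lies in $W$, so it is red-joined. Almost every vertex of $X_2$ is red to $X_3$, so by~\eqref{eq-red} the pair $X_2,X_4$ is blue-joined. By symmetry, so is the pair $X_3,X_5$.

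Finally, almost every $v\in X_1$ is full to the other four sets. For such $v$, using~\eqref{eq-red} and \ref{F3} alternately gives
\[
\text{red to }X_2\ \Rightarrow\ \text{blue to }X_3\ \Rightarrow\ \text{red to }X_5\ \Rightarrow\ \text{blue to }X_4\ \Rightarrow\ \text{red to }X_2.
\]
By \ref{F3}, $v$ is red to $X_2$ or to $X_5$, so all of these statements hold.
\end{proof}

Now let $v$ be any vertex. By~\eqref{eq-red}, $R(v)$ has a large intersection with at most two of the five sets, and never with two consecutive ones. By \ref{F3}, $B(v)$ has a large intersection with at most two of them, and never with two non-consecutive ones. Since $|N(v)|\gtrsim4m$, the vertex $v$ is red to two non-consecutive sets $X_{i-1},X_{i+1}$ and blue to two other, consecutive, sets. The latter can only be $X_{i+2}$ and $X_{i+3}$. So $V$ is covered by the five sets
\[
V_i:=\left\{v:\ |R(v)\cap X_{i+1}|>\tfrac34|X_{i+1}|\ \text{ and }\ |B(v)\cap X_{i+2}|>\tfrac12|X_{i+2}|\right\}.
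\]
Any two vertices of $V_i$ have a common blue neighbour, and any three have a large common red neighbourhood. So $V_i$ spans no blue edge and, by \ref{G1}, no red triangle. Removing overlaps gives the partition in \ref{S5}. This completes the proofs of Theorems~\ref{thm-stab} and~\ref{thm-main}.\qed

\section{Concluding remarks}\label{sec-remarks}

\subsection{The range of $\delta$}
Like Theorem~\ref{thm-main} itself, our proof asserts only that some $\delta_0>0$ works. We have not computed a value; for $s=3$, the value $10^{-13}$ is given in~\cite{KKL}. The other results of~\cite{KKL}, which concern independence number $o(n)$ at prescribed rates, are not treated here.

\subsection{The value of $\varrho(K_3,K_6,\delta)$}
Kim, Kim and Liu~\cite{KKL} showed that $\varrho(K_3,K_6,\delta)\ge\frac5{12}+\frac\delta2+2\delta^2$ for small $\delta$, and conjectured equality. Hu and Lin~\cite{HL} proved an upper bound with $2.1025$ in place of $2$, using the regularity lemma. The proof of Lemma~\ref{lem-good}, and hence of~\eqref{eq-key}, works unchanged for every $s\ge5$, so it may help to shorten their stability argument as well.

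\end{document}
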